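# Rigidity on Seifert fibred 3-manifolds through gain graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting degrees of freedom decides the generic rigidity of bar-joint frameworks in the plane and on closed hyperbolic surfaces, but not in Euclidean 3-space. We study the problem in the three-dimensional geometries whose isometry group has dimension four. Frameworks on a quotient of such a geometry are lifted to the universal cover and recorded by gain graphs. For Nil, $\widetilde{\mathrm{SL}}_2(\mathbb R)$ and the Berger spheres we prove that counting suffices. A generic framework on a simple graph is independent if and only if every connected edge set $F$ has at most $3|V(F)|-c(F)$ edges, where $c(F)$ is the dimension of the centraliser of its gain group. This characterises generic rigidity on every complete manifold modelled on these spaces. In $\mathbb H^2\times\mathbb R$ and $\mathbb S^2\times\mathbb R$ the count fails, and we show that the rigidity matroid is the union of the matroids of the two factors.

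## 1. Introduction

Pollaczek-Geiringer and Laman showed that generic rigidity in the plane is decided by counting edges [8, 13]. Their theorem has counterparts on the sphere [16], on the flat torus [11, 15] and on closed hyperbolic surfaces [6]. In Euclidean 3-space the corresponding count is necessary but not sufficient, and finding a replacement is the best known problem in the subject. With geodesics as bars, the same problem arises in each of Thurston's eight geometries. Four of them have a four-dimensional isometry group. We know of no earlier characterisation of generic rigidity in any of these four.

The simply connected homogeneous 3-manifolds with a four-dimensional isometry group form a family $\mathbb E(\kappa,\tau)$, with $\kappa\ne4\tau^2$. Each fibres over a surface of constant curvature $\kappa$, and $\tau$ measures the twisting of the fibration. For $\tau=0$ we obtain $\mathbb H^2\times\mathbb R$ and $\mathbb S^2\times\mathbb R$.For $\tau\neq0$ we obtain $\widetilde{\mathrm{SL}}_2(\mathbb R)$, Nil and the Berger spheres, according as $\kappa$ is negative, zero or positive. Every closed Seifert fibred 3-manifold is modelled on one of these spaces or has a metric of constant curvature [17].

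Our starting point is the method used by Dewar, La Porta, Monks, Nixon, Stokes and Vermant for hyperbolic surfaces [6]. They lift a framework to the universal cover, encode it as a gain graph, and measure the trivial motions of a subgraph by the centraliser of its gain group. For the hardest graphs they work in the Lie algebra of the isometry group, where a joint is replaced by its line of infinitesimal rotations. In $\mathbb E(\kappa,\tau)$ the rotations about a point again form a line. This allows us to carry the method into dimension three.

**Theorem 1.1.** *Let $\tau\neq0$ and $\kappa\neq4\tau^2$, and let $\Gamma$ be any group of isometries of $\mathbb E(\kappa,\tau)$. For a regular framework on a simple $\Gamma$-gain graph, the following are equivalent:*

1. *the framework is independent;*
2. *$|F|\le3|V(F)|-c(F)$ for every non-empty connected edge set $F$, where $c(F)$ is the dimension of the centraliser of the gain group of $F$.*

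The terms are defined in Sections 2 and 4. Regular frameworks form a dense open set, and the bars need not be shortest geodesics. When $\Gamma$ is trivial, the theorem says that the generically isostatic graphs are exactly the $(3,4)$-tight graphs. For the untwisted geometries the answer is different.

**Theorem 1.2.** *Let $B$ be a sphere or a hyperbolic plane, and let $\Gamma$ be any group of isometries of $B\times\mathbb R$. A regular framework on a simple $\Gamma$-gain graph is independent if and only if its edges can be partitioned into two sets such that*

1. *the first is generically independent in $B$, with the projected gains; and*
2. *each component of the second has at most one cycle, and the gain of such a cycle reverses $\mathbb R$.*

Adrian-Himmelmann [1] developed rigidity theory on arbitrary Riemannian manifolds and proved a necessary edge count. Theorem 1.1 gives a matching sufficient condition for the twisted geometries. Earlier characterisations in three dimensions concern other models, such as body-bar frameworks [19] and frameworks confined to surfaces [12]. Closest to Theorem 1.2 is the work of Dewar and Kitson [5], where a decomposition into a Laman graph and a spanning tree governs rigidity in cylindrical normed spaces. Counts on gain graphs in the plane were developed in [7, 11, 15].

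The proof of Theorem 1.1 has two parts. The constraint imposed by a bar lies in a plane of constraints determined by the fibres through its ends. We first compute the rank obtained when each bar imposes its whole plane. This is a parallel redrawing problem. For generic points such problems were solved by Whiteley [20] and, with symmetry, by Tanigawa [18], but our points lie on a quadric and need a separate argument. We then use Ax's theorem [3] to show that the actual constraints are in general position within their planes. Rado's theorem [14] joins the two parts, in the spirit of Lovász and Yemini [10].

Section 2 introduces gain graphs and the sparsity count, and Section 3 the geometry. Section 4 describes the orbit rigidity matrix. Theorem 1.2 is proved in Section 5. Sections 6 and 7 contain the two parts of the proof of Theorem 1.1. Section 8 applies the results to compact manifolds.

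## 2. Symmetric graphs

Throughout, $X=\mathbb E(\kappa,\tau)$ with $\kappa\ne4\tau^2$, and $\Gamma$ is a group of isometries of $X$. We write $\mathfrak g$ for the space of Killing fields of $X$. An isometry $g$ acts on $\mathfrak g$ by push-forward, written $Y\mapsto gY$.

### 2.1 Gain graphs

**Definition 2.1.** A *simple $\Gamma$-gain graph* $(G,\psi)$ is a finite simple graph $G=(V,E)$ with an orientation and a map $\psi:E\to\Gamma$. We write $u\xrightarrow{g}v$ for an edge from $u$ to $v$ with gain $g$.

The gain of a walk is the product of the gains of its edges, inverted on edges that are traversed backwards. For a connected edge set $F$ and a vertex $v\in V(F)$, the gains of the closed walks in $F$ at $v$ form the *gain group* of $F$. Changing $v$ conjugates this group.

### 2.2 Sparsity conditions

A *parallel field* on a connected edge set $F$ is a family $(Y_v)_{v\in V(F)}$ in $\mathfrak g$ with $Y_u=gY_v$ for every edge $u\xrightarrow{g}v$ of $F$. Let $U_F$ be the space of parallel fields, and put
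$$c(F)=\dim U_F,\qquad f(F)=3|V(F)|-c(F).$$
Evaluation at a vertex identifies $U_F$ with the subspace of $\mathfrak g$ fixed by the gain group. This subspace is the Lie algebra of the centraliser of that group. Similarly, $c(\Gamma)$ denotes the dimension of the subspace fixed by $\Gamma$.

**Definition 2.2.** The gain graph $(G,\psi)$ is *gain sparse* if $|F|\le f(F)$ for every non-empty connected $F\subseteq E$. It is *gain tight* if also $|E|=3|V|-c(\Gamma)$.

## 3. The fibred geometries

### 3.1 The model spaces

We recall some standard facts from [4, 17]. Let $B$ be the complete simply connected surface of curvature $\kappa$. The space $X$ is homogeneous and real analytic. It has a Riemannian submersion onto $B$ whose fibres are the orbits of a unit Killing field $Z$. The form $\zeta=\langle Z,\cdot\rangle$ satisfies $d\zeta=2\tau\,\mathrm{area}_B$.

Every isometry sends $Z$ to $\pm Z$ and so induces an isometry of $B$. The space $\mathfrak g$ has dimension four, $Z$ is central in it, and $\mathfrak g/\mathbb RZ$ is the space of Killing fields of $B$. A bar over a symbol denotes projection to $B$.

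We put $\cos_\kappa r=\cos(\sqrt\kappa\,r)$ and $\sin_\kappa r=\sin(\sqrt\kappa\,r)/\sqrt\kappa$, with $\sin_0r=r$. For $\kappa\ne0$ we realise $B$ in the quadric $\kappa\langle x,x\rangle=1$ of Euclidean or Minkowski 3-space. Then $\cos_\kappa d(a,b)=\kappa\langle a,b\rangle$. Two points of $B$ are *separated* if they are neither equal nor antipodal.

### 3.2 Infinitesimal isometries

The Killing fields vanishing at $x\in X$ form a line. Since $Z$ is central, this line depends only on $b=\bar x$, and we denote it by $\mathfrak h_b$. Evaluation identifies $\mathfrak g/\mathfrak h_b$ with $T_xX$. We have $g\mathfrak h_b=\mathfrak h_{gb}$, and $\mathfrak h_a\ne\mathfrak h_b$ when $a,b$ are separated.

**Lemma 3.1.** *Suppose $\tau\ne0$.*

1. *There is a quadratic form $Q$ of Lorentzian signature on $\mathfrak g$ such that $b\mapsto\mathfrak h_b$ is an analytic diffeomorphism from $B$ onto an open subset of the projective quadric $Q=0$.*
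2. *The action of an isometry on $\mathfrak g$ depends only on its action on $B$, and it fixes a non-zero vector.*

*Proof.* For $Y\in\mathfrak g$ the function $\zeta(Y)$ descends to $B$. Cartan's formula gives $d(\zeta(Y))=-2\tau\,\iota_{\bar Y}\mathrm{area}_B$. Hence $\zeta(Y)$ determines $Y$, and we may regard $\mathfrak g$ as a space of functions on $B$.

A generator of $\mathfrak h_b$ projects to a rotation about $b$, whose speed at distance $r$ is proportional to $\sin_\kappa r$. Its function vanishes at $b$. So it is a non-zero multiple of
$$1-\kappa\langle b,x\rangle\quad(\kappa\ne0),\qquad\qquad |x|^2-2\langle b,x\rangle+|b|^2\quad(\kappa=0).$$
In the obvious coordinates these are the vectors $(1,b)$ and $(1,b,|b|^2)$. They span a four-dimensional space, which must be $\mathfrak g$. Taking $Q(s,w)=s^2-\kappa\langle w,w\rangle$ or $Q(s,w,t)=st-|w|^2$ proves (1).

As $d\zeta=2\tau\,\mathrm{area}_B$, an isometry $g$ preserves $Z$ if and only if it preserves the orientation of $B$. It acts on functions by composition with $g^{-1}$, followed by a change of sign if it reverses the orientation. This gives the first part of (2).

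If $g$ preserves the orientation, it fixes $Z$. Suppose it does not. For $\kappa\neq0$, it acts on 3-space orthogonally with determinant $-1$. So $gw=-w$ for some $w\ne0$, and the function $\langle w,x\rangle$ is fixed. For $\kappa=0$ it is a reflection or glide reflection, and the signed distance from its axis is fixed. ∎

We use the following consequences of (1).

- The lines $\mathfrak h_b$, for $b$ in any non-empty open set, span $\mathfrak g$.
- A quadratic form vanishing on all these lines is a multiple of $Q$, because $Q$ is irreducible.
- The form $Q$ vanishes on no plane. Hence any three distinct lines $\mathfrak h_b$ are linearly independent.

The description by functions also gives the values of $c$. Suppose that $\tau\neq0$ and that the gain group of $F$ preserves $Z$. Then $c(F)=4$ if it acts trivially on $B$. If it acts through a non-trivial subgroup of a one-parameter group, then $c(F)=2$. Otherwise $c(F)=1$.

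### 3.3 Geodesics

Let $\gamma$ be a unit-speed geodesic. For $Y\in\mathfrak g$, the number $J_\gamma(Y)=\langle Y,\dot\gamma\rangle$ is constant along $\gamma$. This defines the *momentum* $J_\gamma\in\mathfrak g^*$. In particular the vertical speed $\nu=J_\gamma(Z)$ and the horizontal speed $s=\sqrt{1-\nu^2}$ are constant. If $s\ne0$, the horizontal part of the geodesic equation says that $\bar\gamma$ has constant geodesic curvature $k$. With a suitable sign convention,
$$ks=2\tau\nu.\tag{1}$$

Suppose that the ends of $\gamma$ lie over separated points $a$ and $b$. Then $J_\gamma$ belongs to the plane
$$W(a,b)=\{J\in\mathfrak g^*:J(\mathfrak h_a)=J(\mathfrak h_b)=0\}.$$
Let $\ell$ be the length of $\bar\gamma$, and let $\varphi$ be the angle at $a$ between $\bar\gamma$ and the shortest geodesic to $b$.

**Lemma 3.2.** *There is a basis $w,w'$ of $W(a,b)$, depending only on $a$ and $b$, such that $J_\gamma=(s\cos\varphi)\,w+\nu\,w'$ for every such $\gamma$.*

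*Proof.* Choose $T\in\mathfrak g$ whose value on the fibre over $a$ is the horizontal unit vector pointing towards $b$. Then $J_\gamma(T)=s\cos\varphi$ and $J_\gamma(Z)=\nu$.

At $a$, the field $\bar T$ points towards $b$. A non-zero rotation about $b$ has a non-zero value perpendicular to this direction, and a rotation about $a$ vanishes. Hence $T$, $Z$ and generators of $\mathfrak h_a,\mathfrak h_b$ form a basis of $\mathfrak g$. Let $w,w'$ be the members of the dual basis corresponding to $T,Z$. ∎

**Lemma 3.3.** *Put $r=d(a,b)$, $S=\sin_\kappa(r/2)$ and $C=\cos_\kappa(r/2)$. Let $\omega^2=k^2+\kappa$ and $\theta=\omega\ell/2$. Then*
$$\frac{\sin^2\theta}{\omega^2}=S^2,\qquad C^2\sin^2\varphi=k^2S^2,\qquad\cos^2\theta=C^2\cos^2\varphi.\tag{2}$$

Here $\omega$ may be imaginary, and the first identity reads $\ell=2S$ when $\omega=0$.

*Proof.* Suppose $\bar\gamma$ runs along a circle of radius $R$. Then $|k|=\cos_\kappa R/\sin_\kappa R$, we may take $\omega=1/\sin_\kappa R$, and $2\theta$ is the central angle. Consider the right triangle formed by the centre, $a$ and the midpoint of $ab$. Its trigonometry gives $S=|\sin\theta|\sin_\kappa R$ and $|\sin\varphi|=|k|S/C$.

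This proves the first two identities for circles, and the other cases follow by analytic continuation in $k$. The third follows from them and $C^2+\kappa S^2=1$. ∎

## 4. Symmetric rigidity

### 4.1 Regular frameworks

**Definition 4.1.** A *framework* on $(G,\psi)$ consists of a map $p:V\to X$ and, for each edge $e=u\xrightarrow{g}v$, a geodesic $\gamma_e$ from $p(u)$ to $gp(v)$, called a *bar*. We require that each bar has positive length and that its ends are not conjugate along it.

By the inverse function theorem, the bars deform uniquely and analytically with $p$. Their lengths therefore define an analytic map from a connected neighbourhood of $p$ in $X^V$ to $\mathbb R^E$. Its derivative is the *orbit rigidity matrix*.

**Definition 4.2.** A framework is *regular* if this matrix has constant rank near $p$ and distinct joints lie over separated points. It is *independent* if the rank is $|E|$. For $|V|\ge2$ it is *infinitesimally rigid* if the rank is $3|V|-c(\Gamma)$. It is *isostatic* if it is independent and infinitesimally rigid.

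By analyticity, the regular placements form a dense open subset of the neighbourhood, and the rank is maximal at each of them. So a regular framework is independent as soon as one placement in the neighbourhood is.

### 4.2 The orbit rigidity matrix

Write $\mathfrak h_v$ for $\mathfrak h_{\bar p(v)}$, and represent the velocity of $p(v)$ by $Y_v\in\mathfrak g/\mathfrak h_v$. By the first variation formula, the row of $e=u\xrightarrow{g}v$ is
$$Y\longmapsto J_{\gamma_e}(gY_v-Y_u).\tag{3}$$

**Lemma 4.3.** *The gain graph of an independent framework is gain sparse.*

*Proof.* Independence is an open condition, so we may assume that the ends of each bar lie over separated points. Let $F$ be non-empty and connected. By (3), the rows of $F$ vanish on $U_F$. A parallel field that gives zero velocity to both ends of an edge $u\xrightarrow{g}v$ has $Y_u\in\mathfrak h_u\cap g\mathfrak h_v=0$, and so is zero. Hence these rows have rank at most $3|V(F)|-c(F)$. ∎

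## 5. Combinatorial characterisation for the product geometries

In this section we prove Theorem 1.2. We need the following theorem, which is used again in Section 7.

**Theorem 5.1** (Ax [3]). *Let $y_1,\dots,y_m$ be germs of holomorphic functions of variables $z_j$, linearly independent over $\mathbb Q$ modulo constants. Then*
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})\ge m+\operatorname{rank}(\partial y_i/\partial z_j).$$

*Proof of Theorem 1.2.* For $e=u\xrightarrow{g}v$, let $\ell_e$ be the length of $\bar\gamma_e$ and let $t_e$ be the vertical displacement of $\gamma_e$. The bar has squared length $\ell_e^2+t_e^2$. If $z_v$ is the height of $p(v)$, then $t_e=\pm z_v-z_u+\text{const}$, with the minus sign when $g$ reverses $\mathbb R$.

Use the heights, together with stereographic coordinates on $B$, as coordinates $\xi_1,\dots,\xi_{3n}$ on $X^V$, where $n=|V|$. Then
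$$P_e=\cos_\kappa\ell_e=\kappa\langle\bar p(u),g\bar p(v)\rangle$$
is a rational function of $\xi$. After a small perturbation, $t_e$, $\sin_\kappa\ell_e$ and all the coordinates are non-zero. The row of $e$ is then proportional to
$$\lambda_e\,dP_e+dt_e,\qquad\lambda_e=-\frac{\ell_e}{\kappa\,t_e\sin_\kappa\ell_e}.$$

The functions $i\sqrt\kappa\,\ell_e$ and $\log\xi_j$ are linearly independent modulo constants. Indeed, the mixed second derivative of $\ell_e$ in $\bar p(u)$ and $\bar p(v)$, taken normal to the bar, is $\pm1/\sin_\kappa\ell_e$. As $G$ is simple, no other function in the list involves both vertices. So the $\ell_e$ do not occur in any relation, and the $\log\xi_j$ depend on separate variables.

The exponentials of these functions are algebraic over $\mathbb C(\xi)$. Theorem 5.1 shows that the field generated by the $\xi_j$, the $\log\xi_j$ and the $\ell_e$ has transcendence degree at least $6n+|E|$. Hence the $\ell_e$, and so the $\lambda_e$, are algebraically independent over $\mathbb C(\xi)$.

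Expand an $|E|\times|E|$ minor along its vertical columns. The result is a sum over subsets $E_1\subseteq E$. The term of $E_1$ is the product of $\pm\prod_{e\in E_1}\lambda_e$, a minor of $(dP_e)_{e\in E_1}$ and a minor of $(dt_e)_{e\notin E_1}$. Different terms cannot cancel. So the rows are generically independent if and only if, for some $E_1$, both smaller families are independent.

The first family is the orbit rigidity matrix in $B$, up to scaling. The second is the incidence matrix of a signed graph, whose independent sets are those described in (2) of the theorem. ∎

## 6. Doubled bars

From now on $\tau\ne0$. For an edge $e=u\xrightarrow{g}v$, let $W_e$ be the plane of rows obtained by replacing $J_{\gamma_e}$ in (3) by an arbitrary member of $W(\bar p(u),g\bar p(v))$. It depends only on $\bar p$. In this section we prove the following.

**Theorem 6.1.** *For $\bar p$ in a dense open subset of $B^V$, every non-empty $F\subseteq E$ has a partition $\mathcal P$ into connected sets with*
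$$\dim\sum_{e\in F}W_e=\sum_{A\in\mathcal P}f(A).$$

The spaces considered below are kernels and images of finitely many matrices that depend analytically on $\bar p$. We choose $\bar p$ in the dense open set where all these matrices have maximal rank and the ends of each edge are separated. Their ranks are then constant near $\bar p$.

Since the lines $\mathfrak h_b$ with $b$ near $\bar p(v)$ span $\mathfrak g$, this choice has the following consequence.

**(G)** A proper subspace of $\mathfrak g$ occurring below that does not depend on $\bar p(v)$ meets $\mathfrak h_v$ trivially.

We also assume that $g\bar p(w)=g'\bar p(w')$, for gains $g,g'$ of paths, only when $w=w'$ and $g,g'$ agree on $B$. Fix a generator $h_v$ of each $\mathfrak h_v$.

### 6.1 Bodies

Let $\mathcal P$ be a partition of $F$ into connected sets, which we call *bodies*. An *incidence* is a pair $(A,v)$ with $A\in\mathcal P$ and $v\in V(A)$. A *motion* of $\mathcal P$ is a choice of $Y_A\in U_A$ for each body such that
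$$Y_{A,v}-Y_{A',v}\in\mathfrak h_v\quad\text{for all incidences }(A,v),(A',v).\tag{4}$$

Suppose first that the bodies are single edges. The rows in $W_e$ vanish on $Y$ exactly when $gY_v-Y_u\in\mathfrak h_u\oplus g\mathfrak h_v$. This says that the two velocities come from a parallel field on $e$, which is then unique. So the space of motions has dimension
$$3|V(F)|-\dim\sum_{e\in F}W_e.\tag{5}$$

Now choose $\mathcal P$ with as few bodies as possible such that its space of motions has dimension (5).

**Lemma 6.2.** *If distinct bodies $A,A'$ share a vertex $v$, then some motion has $Y_{A,v}\ne Y_{A',v}$.*

*Proof.* Suppose not, and let $w$ be another common vertex. Let $g,g'$ be the gains of paths from $w$ to $v$ in $A$ and $A'$. Every motion satisfies
$$Y_{A,w}-Y_{A',w}=gY_{A,v}-g'Y_{A,v}.$$
The linear map $g-g'$ on $\mathfrak g$ is singular, by Lemma 3.1(2) applied to $g^{-1}g'$. So its image meets $\mathfrak h_w$ trivially by (G), and (4) gives $Y_{A,w}=Y_{A',w}$.

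Thus $Y_A$ and $Y_{A'}$ always combine to a parallel field on $A\cup A'$. Merging the two bodies does not change the space of motions, contrary to the choice of $\mathcal P$. ∎

### 6.2 Stresses

A vertex in $d$ bodies contributes $3(d-1)$ equations to (4). A linear dependence among these equations is a *stress*. Explicitly, it is a family of covectors $\sigma_{A,v}\in\mathfrak g^*$, indexed by the incidences, with
$$\sigma_{A,v}(h_v)=0,\qquad\sum_A\sigma_{A,v}=0\ \text{ for each }v,\qquad\sum_v\sigma_{A,v}(Y_{A,v})=0\ \text{ for each }A\text{ and }Y_A\in U_A.$$

We will show that every stress is zero. Suppose otherwise, and let $I$ be a minimal set of incidences that supports a non-zero stress. Discard all other incidences, and all bodies and vertices that do not occur in $I$. Let $M$ and $\Sigma$ be the spaces of motions and stresses of the remaining system.

Motions of $\mathcal P$ restrict to elements of $M$, so Lemma 6.2 holds for $M$. By minimality, the map $\sigma\mapsto\sigma_{A,v}$ is injective on $\Sigma$ for each $(A,v)\in I$. Let $d_v$ and $n_A$ be the numbers of incidences of $I$ at $v$ and at $A$. Clearly $d_v\geq2$.

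**Lemma 6.3.** *Every vertex has $d_v\ge3$. If $d_v=3$, then the three covectors of any non-zero stress at $v$ are proportional.*

*Proof.* Let $A_1,\dots,A_d$ be the bodies at $v$. Let $M_0\supseteq M$ be the space obtained by omitting the equations at $v$. Define
$$R=\Big\{(\rho_1,\dots,\rho_d)\in(\mathfrak g^*)^d:\ \sum_j\rho_j=0,\ \ \sum_j\rho_j(Y_{A_j,v})=0\text{ for all }Y\in M_0\Big\}.$$
This space does not depend on $\bar p(v)$.

Let $\sigma\in\Sigma$ be non-zero and put $\sigma_j=\sigma_{A_j,v}$. For $Y\in M_0$, the sum of $\sigma_{A,w}(Y_{A,w})$ over all of $I$ is zero, and so is its part at each $w\ne v$. Hence $(\sigma_1,\dots,\sigma_d)$ is a non-zero element of $R$.

Consider the map
$$\mathrm{ev}:R\to\mathbb R^{d-1},\qquad\rho\mapsto(\rho_1(h_v),\dots,\rho_{d-1}(h_v)).$$
Its rank does not change when $\bar p(v)$ is perturbed. It is not the zero map, since the nearby lines $\mathfrak h_b$ span $\mathfrak g$ and $R\ne0$.

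By Lemma 6.2 there is $Y\in M$ with $Y_{A_j,v}=Y_{A_d,v}+r_jh_v$ for $j<d$, where the $r_j$ are not all zero. Then $\sum_{j<d}r_j\rho_j(h_v)=0$ for every $\rho\in R$, so $\mathrm{ev}$ is not surjective. It follows that $d\ge3$.

Let $d=3$, so that $\mathrm{ev}$ has rank one. Choose $\rho\in R$ with $\mathrm{ev}(\rho)\ne0$, and regard $P=(\sigma_1,\sigma_2)$ and $P'=(\rho_1,\rho_2)$ as linear maps $\mathfrak g\to\mathbb R^2$. The quadratic form
$$q(h)=\det\big(P(h),P'(h)\big)$$
vanishes on $\mathfrak h_b$ for all $b$ near $\bar p(v)$. So it is a multiple of $Q$. It also vanishes on $\ker P$, which contains a plane, whereas $Q$ vanishes on no plane. Therefore $q=0$.

Polarising, and using $P(h_v)=0$, we obtain $\det(P(h),P'(h_v))=0$ for all $h$. As $P'(h_v)\neq0$, the map $P$ has rank at most one. So $\sigma_1$, $\sigma_2$ and $\sigma_3=-\sigma_1-\sigma_2$ are proportional. ∎

If $n_A=1$, then the only covector of a stress at $A$ vanishes on $h_v$ and on a fixed subspace of dimension $c(A)$. By (G) this forces $c(A)\le2$. Since $c(A)\le4$ in all cases, every body satisfies $c(A)\le2n_A$.

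Call $A$ *thin* if equality holds. For a thin body $A$ at $v$, define a subspace $L_{A,v}\subset\mathfrak g$ as follows.

- If $n_A=1$ and $c(A)=2$, let $L_{A,v}$ be the plane $\{Y_{A,v}:Y_A\in U_A\}$.
- If $n_A=2$ and $c(A)=4$, let $(A,w)$ be the other incidence and let $g$ be the gain of a path from $v$ to $w$ in $A$. Let $L_{A,v}$ be the line $g\mathfrak h_w$.

In both cases $L_{A,v}$ does not depend on $\bar p(v)$, and $\sigma_{A,v}$ vanishes on it for every $\sigma\in\Sigma$.

**Lemma 6.4.** *The subspaces $L_{A,v}$ of two distinct thin bodies at $v$ span at least two dimensions. Those of three distinct thin bodies at $v$ span at least three.*

*Proof.* We first show that distinct bodies have distinct subspaces. Suppose $L_{A,v}=L_{A',v}=L$. If $L$ is a plane, then $Y_{A,v}-Y_{A',v}\in L$ for all $Y\in M$.

If $L$ is a line, then the other incidences are at the same vertex $w$, and the two path gains agree on $B$. By Lemma 3.1(2) they agree on $\mathfrak g$. So
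$$Y_{A,v}-Y_{A',v}=g(Y_{A,w}-Y_{A',w})\in L.$$
In both cases $L\cap\mathfrak h_v=0$ by (G). Hence $Y_{A,v}=Y_{A',v}$ for all $Y\in M$, contradicting Lemma 6.2.

Three distinct lines $\mathfrak h_b$ are independent. If one of the subspaces is a plane, then any other is a different plane, or a line that lies outside it by (G). The lemma follows. ∎

*Proof of Theorem 6.1.* We first derive a contradiction from the existence of $I$. Counting equations and unknowns gives
$$\dim\Sigma-\dim M=3\sum_v(d_v-1)-\sum_Ac(A)=\sum_v(d_v-3)+\sum_A\big(2n_A-c(A)\big).$$
Denote this number by $\varepsilon$. All the summands on the right are non-negative, and $\dim M\ge1$ by Lemma 6.2.

A stress is determined by any one of its covectors, so $\dim\Sigma\le3$ and $\varepsilon\le2$. There are at least three bodies, so one of them is thin. Its covector vanishes on $L_{A,v}\oplus\mathfrak h_v$, which gives $\dim\Sigma\le2$ and $\varepsilon\le1$.

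We claim that some vertex $v$ has $d_v=3$ and lies in at least two thin bodies. This is clear unless some vertex has $d_v=4$. In that case $\varepsilon=1$, all bodies are thin and $\dim\Sigma=2$. So no $L_{A,v}$ is a plane, and every body has two incidences. Hence there is a second vertex, and it has the required properties.

By Lemma 6.3, each covector of a stress at $v$ vanishes on $L_{A,v}$ for every thin body $A$ at $v$. It also vanishes on $\mathfrak h_v$. By Lemma 6.4 and (G), these subspaces together span at least three dimensions. So $\dim\Sigma\le1$, and therefore $\varepsilon=0$.

Now all three bodies at $v$ are thin, and the same argument shows that the covectors at $v$ vanish on all of $\mathfrak g$. This is a contradiction.

The equations (4) for $\mathcal P$ are therefore independent. Its space of motions has dimension
$$\sum_{A\in\mathcal P}c(A)-3\Big(\sum_{A\in\mathcal P}|V(A)|-|V(F)|\Big)=3|V(F)|-\sum_{A\in\mathcal P}f(A).$$
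Comparing with (5) completes the proof. ∎

## 7. Sliding joints along the fibres

Fix a framework in which the ends of each bar lie over separated points. For small $z\in\mathbb R^V$, move each joint $p(v)$ along the flow of $Z$ for time $z_v$. This changes neither $\bar p$ nor the planes $W_e$. By Lemma 3.2, when $\nu_e\neq0$ the row of $e$ is proportional to
$$\mu_ew_e+w_e',\qquad\mu_e=\frac{s_e\cos\varphi_e}{\nu_e},$$
where $w_e,w_e'$ is a fixed basis of $W_e$. In this section we prove the following.

**Theorem 7.1.** *Arbitrarily near $z=0$ there is an open set on which the functions $\mu_e(z)$ are analytic and algebraically independent over $\mathbb C$.*

Together with Theorem 6.1, this yields our main result.

*Proof of Theorem 1.1.* Lemma 4.3 shows that (1) implies (2). Assume (2), and perturb the framework so that $\bar p$ is as in Theorem 6.1. Every non-empty $F\subseteq E$ then satisfies
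$$\dim\sum_{e\in F}W_e=\sum_{A\in\mathcal P}f(A)\ge\sum_{A\in\mathcal P}|A|=|F|.$$
Rado's theorem [14] says that these inequalities are exactly the condition for the existence of linearly independent vectors, one from each $W_e$. Hence some $|E|\times|E|$ minor of the matrix with rows $\mu_ew_e+w_e'$ is a non-zero polynomial in the $\mu_e$.

By Theorem 7.1 this minor is non-zero for some arbitrarily small $z$. So a nearby placement is independent, and by regularity so is the original framework. ∎

### 7.1 A single bar

The flow of $Z$ consists of isometries that act trivially on $\mathfrak g$. So the data $k,\ell,\varphi,\mu$ of the bar $u\xrightarrow{g}v$ depend only on $t=\pm z_v-z_u$, where $gZ=\pm Z$. We may keep its first end fixed and slide its second end for time $t$. The numbers $S$ and $C$ of Lemma 3.3 are then non-zero constants.

The analytic function $k(t)$ is not constant. Otherwise (1) and (2) would make $s$, $\nu$, $\ell$ and $\varphi$ constant, and the second end would not move. By (1) and (2),
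$$\mu=\frac{2\tau\cos\varphi}{k},\qquad\mu^2=4\tau^2\Big(\frac1{k^2}-\frac{S^2}{C^2}\Big).$$
So outside a discrete set of values of $t$, the quantities $k$, $\omega$ and $d\mu/dt$ are non-zero. We work near such a value, and call a function *algebraic* if it is algebraic over $\mathbb C(\mu)$. The last formula and (2) show that $k$, $\omega$, $e^{i\theta}$ and $e^{i\varphi}$ are algebraic and non-constant.

**Lemma 7.2.** *After replacing $\varphi$ by $-\varphi$ if necessary, we have $k\,d\varphi=\omega\,d\theta$. Moreover*
$$t=\beta\theta+\alpha\varphi+\delta,\tag{6}$$
*where $\beta$ and $\delta$ are algebraic and $\beta$ is non-constant. The coefficient $\alpha$ is a constant, and it is non-zero if and only if $\kappa\ne0$.*

*Proof.* Differentiate the third identity of (2), square the result, and substitute the three identities. This gives $k^2d\varphi^2=\omega^2d\theta^2$, which is the first assertion.

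By (1), the bar has length $L=\ell\sqrt{1+j^2}$ and vertical speed $\nu=j/\sqrt{1+j^2}$, where $j=k/(2\tau)$. The first variation formula says that $dL=\nu\,dt$. Hence $dt=d(j\ell)+d\ell/j$, that is,
$$2\tau\,dt=d(k\ell)+4\tau^2\,\frac{d\ell}{k}.\tag{7}$$
Since $\omega\,d\omega=k\,dk$, we also have
$$d(k\ell)+\kappa\,\frac{d\ell}{k}=\frac{\omega}{k}\,d(\omega\ell)=2\,d\varphi.$$

If $\kappa\ne0$, eliminate $d\ell/k$ and use $k\ell=2k\theta/\omega$ to obtain
$$\tau\kappa\,t=(\kappa-4\tau^2)\,\frac{k}{\omega}\,\theta+4\tau^2\varphi+\text{const}.$$
The coefficient of $\theta$ is non-constant because $\kappa\ne4\tau^2$ and $\omega^2/k^2=1+\kappa/k^2$.

If $\kappa=0$, take $\omega=k$. Then $k\ell=2\theta$ and $k^{-2}=S^2/\sin^2\theta$, so $d\ell/k=d(\theta/k^2-S^2\cot\theta)$. Now (7) gives
$$\tau t=\Big(1+\frac{2\tau^2}{k^2}\Big)\theta-2\tau^2S^2\cot\theta+\text{const}.\qquad∎$$

**Lemma 7.3.** *Let $m,n\in\mathbb Q$, with $m=0$ if $\kappa=0$. If $m\varphi+n\theta$ is an affine function of $t$, then $m=n=0$.*

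*Proof.* Write $m\varphi+n\theta=\lambda t+\text{const}$. The derivatives of $\varphi$ and $\theta$ with respect to $\mu$ are algebraic, since $e^{i\varphi}$ and $e^{i\theta}$ are.

If $\lambda\ne0$, then $dt/d\mu$ is algebraic. Differentiating (6), and using $d\beta/d\mu\ne0$, shows that $\theta$ is algebraic. But $\theta$ and $e^{i\theta}$ are algebraically independent by Theorem 5.1, so they cannot both be algebraic.

Hence $\lambda=0$, and Lemma 7.2 gives $m\omega/k+n=0$. If $\kappa\ne0$ then $\omega/k$ is non-constant, so $m=0$. In either case $n=0$ follows. ∎

### 7.2 All bars together

*Proof of Theorem 7.1.* Choose $z$ near $0$ so that Section 7.1 applies to every bar. Let $N$ be the dimension of the span of the linear forms $t_e$. Let $y$ be the family of functions $i\theta_e$, together with the functions $i\varphi_e$ if $\kappa\ne0$.

Suppose that $\sum_e(m_e\varphi_e+n_e\theta_e)$ is constant, with rational coefficients and with all $m_e=0$ if $\kappa=0$. For an edge $e$ with ends $u,v$, apply $\partial^2/\partial z_u\partial z_v$. As $G$ is simple, only the term of $e$ survives. So that term is affine in $t_e$, and $m_e=n_e=0$ by Lemma 7.3. Thus the members of $y$ are linearly independent over $\mathbb Q$ modulo constants.

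Each member of $y$ is a non-constant function of the corresponding $t_e$, so the Jacobian of $y$ has rank $N$. Put $D=\operatorname{trdeg}_{\mathbb C}\mathbb C(\mu_e:e\in E)$.

If $\kappa\ne0$, then (6) shows that $\mathbb C(y,e^y)$ lies in the algebraic closure of the field generated by the $t_e$, the $\mu_e$ and the $\theta_e$. Theorem 5.1 gives
$$2|E|+N\le N+D+|E|.$$
If $\kappa=0$, then (6) shows that $\mathbb C(y,e^y)$ lies in the algebraic closure of the field generated by the $t_e$ and the $\mu_e$. Theorem 5.1 gives
$$|E|+N\le N+D.$$
In both cases $D=|E|$. ∎

## 8. Rigidity on compact 3-manifolds

Let $\mathcal M=X/\Gamma$ be a complete manifold modelled on $X$. A *framework on $\mathcal M$* is a simple graph with a point of $\mathcal M$ for each vertex and a geodesic with non-conjugate ends for each edge. Choosing a lift of each joint determines a gain for each edge, and hence a framework in the sense of Definition 4.1. We call the framework *locally rigid* if every sufficiently close framework with the same bar lengths is its image under an isometry of $\mathcal M$.

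The isometry group of $\mathcal M$ has dimension $c(\Gamma)$. At a regular framework with at least two joints, its orbit is an embedded submanifold of that dimension. By the constant rank theorem, the nearby frameworks with the same bar lengths form a manifold whose dimension is $3|V|$ minus the rank. So local and infinitesimal rigidity agree there, as in [1, 2]. Applying Theorem 1.1 to a basis of the rows gives the following.

**Corollary 8.1.** *Let $\mathcal M$ be a complete manifold modelled on Nil, $\widetilde{\mathrm{SL}}_2(\mathbb R)$ or a Berger sphere. A regular framework on $\mathcal M$ with at least two joints is locally rigid if and only if its gain graph has a gain tight spanning subgraph.*

For example, let $\mathcal M$ be the unit tangent bundle of a closed orientable hyperbolic surface, or a Nil manifold that is a circle bundle over a torus. A gain tight graph then has $3|V|-1$ edges. A connected edge set $F$ may have at most
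$$3|V(F)|-4,\qquad3|V(F)|-2\qquad\text{or}\qquad3|V(F)|-1$$
edges, according as its cycles generate a trivial, an infinite cyclic or a non-cyclic subgroup of the fundamental group of the surface. In the model spaces themselves only the first count occurs, and it can be tested in polynomial time [9].

For the product geometries we combine Theorem 1.2 with two results on surfaces. First, a graph with $2|V|-3$ edges is generically independent in $\mathbb S^2$ or $\mathbb H^2$ if and only if it is *$(2,3)$-tight*, meaning that every non-empty edge set $F$ has at most $2|V(F)|-3$ edges [8, 13, 16].

Second, by [6, Theorem 1.1], a gain graph with $2|V|$ edges over the fundamental group of a closed orientable hyperbolic surface is generically independent if and only if it is *$(2,3,1,0)$-gain tight*. This means that every non-empty connected edge set $F$ has at most $2|V(F)|$ edges, at most $2|V(F)|-1$ if its gain group is cyclic, and at most $2|V(F)|-3$ if that group is trivial.

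**Corollary 8.2.** *Consider a regular framework with at least two joints.*

1. *In $\mathbb S^2\times\mathbb R$ or $\mathbb H^2\times\mathbb R$, it is isostatic if and only if its graph is the edge-disjoint union of a spanning tree and a spanning $(2,3)$-tight subgraph.*
2. *On the product of a closed orientable hyperbolic surface and a circle, it is isostatic if and only if its graph is the edge-disjoint union of a spanning tree and a spanning subgraph that is $(2,3,1,0)$-gain tight for the projected gains.*

*Proof.* An isostatic framework has $3|V|-4$ edges in case (1) and $3|V|-1$ in case (2). No gain reverses $\mathbb R$, so the second set in Theorem 1.2 is a forest. The first set has at most $2|V|-3$ or $2|V|$ edges respectively. Both sets must therefore have their largest possible size, and the two results above apply. ∎

**Remark 8.3.** The twisted and untwisted geometries have different rigid graphs. Arrange four copies of $K_6$ minus an edge in a ring, with consecutive copies sharing one vertex and no vertex in three copies. The result has $20$ vertices and $56$ edges, and adding the counts in the four copies shows that it is $(3,4)$-tight. So it is generically isostatic in Nil.

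A subgraph satisfying the $(2,3)$ count has at most $9$ edges in each copy, and $36<2\cdot20-3$. So the same graph is generically flexible in $\mathbb H^2\times\mathbb R$.

**Remark 8.4.** Our results do not cover Sol or the geometries of constant curvature. For the round sphere, where $\kappa=4\tau^2$, the coefficient $\beta$ in (6) vanishes and the argument of Section 7 fails. Theorem 1.2 gives a purely combinatorial answer only for groups whose rigidity matroid on $B$ is known.

We have also assumed that the graph is simple, in order to separate the bars by mixed derivatives. We expect that this is unnecessary.

**Conjecture 8.5.** *Theorem 1.1 remains true for gain graphs with loops and parallel edges, provided the lifted graph is simple.*

## References

[1] M. Adrian-Himmelmann. Intrinsic rigidity of bar-and-joint frameworks on Riemannian manifolds. arXiv:2610.17004, 2026.

[2] L. Asimow and B. Roth. The rigidity of graphs. *Trans. Amer. Math. Soc.* 245 (1978), 279–289.

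[3] J. Ax. On Schanuel's conjectures. *Ann. of Math.* 93 (1971), 252–268.

[4] B. Daniel. Isometric immersions into 3-dimensional homogeneous manifolds. *Comment. Math. Helv.* 82 (2007), 87–131.

[5] S. Dewar and D. Kitson. Rigid graphs in cylindrical normed spaces. arXiv preprint, 2023.

[6] S. Dewar, A. La Porta, R. Monks, A. Nixon, K. Stokes and J. Vermant. Rigidity on compact surfaces through hyperbolic symmetries. arXiv:2607.05023, 2026.

[7] T. Jordán, V. E. Kaszanitzky and S. Tanigawa. Gain-sparsity and symmetry-forced rigidity in the plane. *Discrete Comput. Geom.* 55 (2016), 314–372.

[8] G. Laman. On graphs and rigidity of plane skeletal structures. *J. Engrg. Math.* 4 (1970), 331–340.

[9] A. Lee and I. Streinu. Pebble game algorithms and sparse graphs. *Discrete Math.* 308 (2008), 1425–1437.

[10] L. Lovász and Y. Yemini. On generic rigidity in the plane. *SIAM J. Algebraic Discrete Methods* 3 (1982), 91–98.

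[11] J. Malestein and L. Theran. Generic combinatorial rigidity of periodic frameworks. *Adv. Math.* 233 (2013), 291–331.

[12] A. Nixon, J. C. Owen and S. C. Power. A characterization of generically rigid frameworks on surfaces of revolution. *SIAM J. Discrete Math.* 28 (2014), 2008–2028.

[13] H. Pollaczek-Geiringer. Über die Gliederung ebener Fachwerke. *Z. Angew. Math. Mech.* 7 (1927), 58–72.

[14] R. Rado. A theorem on independence relations. *Quart. J. Math.* 13 (1942), 83–89.

[15] E. Ross. Inductive constructions for frameworks on a two-dimensional fixed torus. *Discrete Comput. Geom.* 54 (2015), 78–109.

[16] F. V. Saliola and W. Whiteley. Some notes on the equivalence of first-order rigidity in various geometries. arXiv preprint, 2007.

[17] P. Scott. The geometries of 3-manifolds. *Bull. London Math. Soc.* 15 (1983), 401–487.

[18] S. Tanigawa. Matroids of gain graphs in applied discrete geometry. *Trans. Amer. Math. Soc.* 367 (2015), 8597–8641.

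[19] T.-S. Tay. Rigidity of multi-graphs. I. Linking rigid bodies in $n$-space. *J. Combin. Theory Ser. B* 36 (1984), 95–112.

[20] W. Whiteley. A matroid on hypergraphs, with applications in scene analysis and geometry. *Discrete Comput. Geom.* 4 (1989), 75–95.
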